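\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\lmin{\lambda_{\min}}
\newcommand\smin{\sigma_{\min}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\diag{diag}

\begin{document}
\title{Local Minima in the Distance to Uncontrollability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance to uncontrollability of a linear system $(A,B)$ with $n$ states is the minimum over $z\in\C$ of the smallest singular value of $[A-zI,\;B]$. Each sublevel set of this function is known to have $O(n^2)$ connected components. We show that the maximal number of its strict local minimizers nevertheless has order $n^3$. The corresponding number for the distance to instability has order $n^2$. Both results are cases of a theorem about the smallest eigenvalue of Hermitian pencils in $k$ variables, where the order is $n^{k+1}$. As an application, the distance from an interior point to the boundary of a spectrahedron of $n\times n$ matrices in $\R^d$ can have on the order of $n^d$ strict local minimizers, and no more.
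\end{abstract}

\maketitle

\section*{Introduction}
Two basic measures of robustness in linear control theory are minima of a smallest singular value. Let $A\in\C^{n\times n}$ and $B\in\C^{n\times p}$. The \emph{distance to uncontrollability}, introduced by Paige \cite{Paige}, is the distance in the spectral norm from $[A,\;B]$ to the set of uncontrollable pairs. Eising \cite{Eising} showed that it is the minimum of
\[
\sigma_{A,B}(z)=\smin[A-zI,\;B],\qquad z\in\C .
\]
If $A$ is stable, i.e.\ all its eigenvalues have negative real part, then its \emph{distance to instability} is the minimum of
\[
\sigma_A(\omega)=\smin(A-\ii\omega I),\qquad \omega\in\R,
\]
see Van Loan \cite{VanLoan}.

Neither function is convex, and their local minima are the main obstacle to computing the two distances. Demmel \cite{Demmel} showed that the eigenvalues of $A$ are not a reliable guide to the minimum of $\sigma_A$, and Byers \cite{Byers88} gave a bisection method that finds the global minimum. The two-dimensional problem is harder, see \cite{Byers90,ElsnerHe,Gu}. This raises the question of how many local minimizers there can be. For $B=0$, the local minimizers of $\sigma_{A,B}$ are the eigenvalues of $A$, so there are at most $n$. The closest earlier result for general $B$ is due to Burke, Lewis and Overton \cite{BLO}. They proved that every sublevel set of $\sigma_{A,B}$ has $O(n^2)$ connected components. This bounds the number of strict local minimizers that share one value, but not their total number. To our knowledge, the order of growth of the total number was not known for either function.

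We determine it for both. In particular, the quadratic bound for a single level does not extend to the set of all local minimizers.

\begin{Thm*}[Theorem \ref{Thm:two}]
Let $m=\lfloor n/3\rfloor$. The maximal number of strict local minimizers of $\sigma_{A,B}$, over all pairs with $n$ states, lies between $m^2(m+1)/2$ and $(n^3+1)/2$.
\end{Thm*}

\begin{Thm*}[Theorem \ref{Thm:one}]
Let $m=\lfloor n/2\rfloor$. The maximal number of strict local minimizers of $\sigma_A$, over all stable $n\times n$ matrices, lies between $m(m+1)$ and $(n^2+1)/2$.
\end{Thm*}

The orders $n^3$ and $n^2$ remain the same for real systems, see Remark \ref{Rem:real}. Up to additive constants, the squares of $\sigma_A$ and $\sigma_{A,B}$ are the cases $k=1$ and $k=2$ of the functions
\begin{equation}\label{eq:psi}
\psi(x)=|x|^2+\lmin(A_0+x_1A_1+\dots+x_kA_k),\qquad x\in\R^k,
\end{equation}
with Hermitian $n\times n$ matrices $A_i$. Let $M_k(n)$ be the maximal number of strict local minimizers of such a function.

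\begin{Thm*}[Theorem \ref{Thm:general}]
For all $k,n\geq1$,
\[
\frac12\left\lfloor\frac{n}{k(k+1)}\right\rfloor^{k+1}\leq M_k(n)\leq\frac{n^{k+1}+1}{2}.
\]
\end{Thm*}

The upper bound comes from B\'ezout's theorem, which counts the complex critical points on all $n$ eigenvalue branches together. The theorem says that, for fixed $k$, a fixed proportion of that count can be realized by real local minimizers on the lowest branch alone. Corollary \ref{Cor:spectrahedra} gives the analogous statement for the distance to the boundary of a spectrahedron.

The main construction is in Section \ref{sec:construction}. It produces a quadratic matrix polynomial of size $m$ in one variable whose smallest eigenvalue has $\binom{m+1}{2}$ local minima. They occur at $m$ different scales, and each scale reuses a compression of the same leading coefficient. Gluing pieces at widely separated scales is the idea of Viro's patchworking \cite{Viro}, which Shustin \cite{Shustin} applied to critical points of polynomials. We glue matrices instead of polynomials, which lets us keep track of the lowest eigenvalue. In Sections \ref{sec:plane} and \ref{sec:general}, each additional variable multiplies the number of minima by $m$ at the cost of only $O(m)$ further rows and columns.

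Our results determine the orders of growth but not the leading constants, and our examples use up to $n$ inputs.

\smallskip
\noindent\textbf{Open Questions:}
\begin{enumerate}
\item \textit{Does $M_k(n)/n^{k+1}$ converge, and to what limit? All limit points lie in $[1/4,1/2]$ for $k=1$ and in $[1/54,1/2]$ for $k=2$.}
\item \textit{How many strict local minimizers can $\sigma_{A,B}$ have if the number $p$ of inputs is fixed?}
\end{enumerate}

\section{Hermitian Pencils and Wells}\label{sec:wells}

We write $A(x)=A_0+\sum_i x_iA_i$, so that $\psi(x)$ is the smallest eigenvalue of $|x|^2I+A(x)$. We will often describe such a matrix by a Hermitian form $Q_x$ on an $n$-dimensional inner product space. The condition is that $Q_x(v)-|x|^2\|v\|^2$ be affine in $x$, and then $\psi(x)=\min_{v\neq0}Q_x(v)/\|v\|^2$.

\begin{Prop}\label{Prop:dictionary}
(a) Up to additive constants, the functions \eqref{eq:psi} with $k=2$ are exactly the functions $\sigma_{A,B}(x_1+\ii x_2)^2$. One can always take $p=n$.\\
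(b) Up to additive constants, the functions \eqref{eq:psi} with $k=1$ are exactly the functions $\sigma_A^2$ with $A$ stable.
\end{Prop}

\begin{proof}
(a) For $z=x_1+\ii x_2$, the number $\sigma_{A,B}(z)^2$ is the smallest eigenvalue of
\[
|z|^2I+AA^*+BB^*-x_1(A+A^*)+x_2\,\ii(A-A^*).
\]
Conversely, given $A_0,A_1,A_2$, put $A=-(A_1+\ii A_2)/2$ and $B=(A_0+cI-AA^*)^{1/2}$ with $c$ large.

(b) The number $\sigma_A(\omega)^2$ is the smallest eigenvalue of $\omega^2I+\omega\,\ii(A-A^*)+AA^*$. Conversely, choose $c$ such that $x^2I+xA_1+A_0+cI$ is positive definite for all real $x$. The spectral factorization theorem \cite{GLR} states that such a monic matrix polynomial equals $(xI-T)(xI-T)^*$ for real $x$, where all eigenvalues of $T$ lie in the open upper half-plane. Take $A=\ii T$.
\end{proof}

We count local minima in a way that is stable under uniform approximation.

\begin{Def}
Let $f$ be a continuous function on $\R^k$ or on a sphere. A \emph{well} of $f$ is a compact set $K$ with nonempty boundary such that $\min_Kf<\min_{\partial K}f$. We say that $f$ \emph{has $W$ wells} if it has $W$ wells with pairwise disjoint interiors.
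\end{Def}

Every well contains a local minimizer in its interior. Conversely, small balls around $W$ strict local minimizers give $W$ wells. If $f_\eps\to f$ uniformly on a well $K$ of $f$, then $K$ is a well of $f_\eps$ for small $\eps$.

\begin{Prop}\label{Prop:upper}
The number $M_k(n)$ is the largest number of wells of a function \eqref{eq:psi}. It is nondecreasing in $n$, and $M_k(n)\leq(n^{k+1}+1)/2$.
\end{Prop}

\begin{proof}
Suppose that $\psi$ has $W$ wells. Represent points of $\CP^{n-1}$ by unit vectors $v$ and put
\[
h(v)=v^*A_0v-\frac14\sum_{i=1}^k(v^*A_iv)^2 .
\]
The map $v\mapsto vv^*$ is an embedding, and changing $A_0$ adds to $h$ an arbitrary linear function of $vv^*$. So $h$ is a Morse function for almost all $A_0$, see \cite[Chapter 1, \S7]{GP}. A small change of $A_0$ preserves the wells, so we may assume that $h$ is Morse. Then
\[
g(x,v)=|x|^2+v^*A(x)v=h(v)+\sum_{i=1}^k\Bigl(x_i+\frac12v^*A_iv\Bigr)^2
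\]
is a Morse function on $\R^k\times\CP^{n-1}$. Its critical points correspond to those of $h$, with the same indices. Let $c_0$ and $c_1$ be the numbers of critical points of index $0$ and $1$. Since $\CP^{n-1}$ is compact and connected, $c_1\geq c_0-1$. Since $\psi(x)=\min_vg(x,v)$, every local minimizer of $\psi$ lifts to one of $g$. Hence $c_0\geq W$.

Let $(x,v)$ be a critical point of index at most $1$. Then $v$ is an eigenvector of $A(x)$, with eigenvalue $\lambda$, say. The Hessian of $g(x,\cdot)$ at $v$ is a positive multiple of the Hermitian form $A(x)-\lambda I$ on $v^\perp$. If this form were not positive definite, the Hessian of $g$ would be nonpositive on a complex line, which is a real plane. Being nondegenerate, it would have index at least $2$. So $\lambda$ is the smallest eigenvalue of $A(x)$, and it is simple.

It follows that $v$ is determined by $x$ and that $\psi$ is analytic near $x$. The Hessian of $\psi$ at $x$ is the Schur complement of a positive definite block in the Hessian of $g$. Thus $x$ is a nondegenerate critical point of $\psi$ of the same index. In particular, $\psi$ has at least $W$ strict local minimizers. This proves the first assertion.

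Put $F(x,t)=\det(tI+A(x))$ and consider the $k+1$ equations
\[
F=0,\qquad \frac{\partial F}{\partial x_i}+2x_i\frac{\partial F}{\partial t}=0\quad(i=1,\dots,k),
\]
each of degree at most $n$. Near $(x,-\lambda)$, we have $\partial F/\partial t\neq0$, and the hypersurface $F=0$ is the graph of the holomorphic extension of $t=|x|^2-\psi(x)$. On this graph, the other equations say that $\nabla\psi=0$. So $(x,-\lambda)$ is an isolated complex solution. By B\'ezout's theorem \cite[Example 12.3.1]{Fulton}, there are at most $n^{k+1}$ isolated solutions. Therefore $2W-1\leq c_0+c_1\leq n^{k+1}$.

Finally, appending a large constant diagonal entry to $A(x)$ does not change $\psi$ on a given compact set. So $M_k(n+1)\geq M_k(n)$.
\end{proof}

All our limits of eigenvalues are instances of the following lemma on Schur complements.

\begin{Lem}\label{Lem:limit}
Let $Q_\eps$ and $N_\eps$ be Hermitian forms in $(\xi,\eta)\in\C^m\times\C^l$, depending continuously on a parameter in a compact set, with $N_\eps$ positive definite. Suppose that $Q_\eps\to Q$ and $N_\eps\to|\xi|^2$ as $\eps\to0$, uniformly in the parameter, and that $Q(0,\eta)$ is positive definite. Define the Hermitian matrix $S$ by $\xi^*S\xi=\min_\eta Q(\xi,\eta)$. Then $\min Q_\eps/N_\eps\to\lmin(S)$ uniformly.
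\end{Lem}

\begin{proof}
Fix $\delta>0$. The form $Q-(\lmin(S)-\delta)|\xi|^2$ is positive definite, and the form $Q-(\lmin(S)+\delta)|\xi|^2$ takes a negative value. Both conditions are open. By compactness, they persist for all values of the parameter when we replace $Q$ and $|\xi|^2$ by $Q_\eps$ and $N_\eps$ with $\eps$ small.
\end{proof}

\section{Quadratic Matrix Polynomials with Many Wells}\label{sec:construction}

In this section, the leading coefficient is not required to be the identity. We call a real symmetric matrix \emph{$R$-lacunary}, for $R>1$, if its eigenvalues satisfy $0<a_1<\dots<a_m$ and $a_{i+1}\geq Ra_i$ for all $i$. For $P=\diag(a_1,\dots,a_m)$, put
\[
b=(a_1^{1/4},\dots,a_m^{1/4})^T .
\]
This vector has two properties. A perturbation in its direction creates $m$ wells, and the compression of $P$ to $b^\perp$ is again lacunary.

\begin{Lem}\label{Lem:scale}
If $P$ is $R$-lacunary with $R>(4m)^4$, then
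\[
\varphi(u)=\lmin(u^2P-3u\,bb^T)
\]
has $m$ wells which are disjoint intervals in $(0,\infty)$.
\end{Lem}

\begin{proof}
Let $u>0$. Since $u^2P+I$ is positive definite, the sign of $\varphi(u)+1$ is the sign of
\[
1-3u\,b^T(u^2P+I)^{-1}b=1-3\sum_{l=1}^m\frac{\sqrt{a_l}\,u}{1+a_lu^2}.
\]
At $u_i=a_i^{-1/2}$, the $i$-th summand is $1/2$, so $\varphi(u_i)<-1$. The intervals $[u_i/(4m),\,4mu_i]$ are disjoint. If $u$ is an endpoint of one of them, then each $\sqrt{a_l}\,u$ is at most $1/(4m)$ or at least $4m$. So each summand is at most $1/(4m)$, and $\varphi(u)>-1$.
\end{proof}

\begin{Lem}\label{Lem:compression}
Let $m\geq2$ and $R'>1$. If $R$ is sufficiently large in terms of $m$ and $R'$, and $P$ is $R$-lacunary, then the compression $P'$ of $P$ to $b^\perp$ is $R'$-lacunary.
\end{Lem}

\begin{proof}
The eigenvalues of $P'$ are the zeros of
\[
s(t)=b^T(P-tI)^{-1}b=\sum_{l=1}^m\frac{\sqrt{a_l}}{a_l-t}.
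\]
On each interval $(a_i,a_{i+1})$, this function increases from $-\infty$ to $\infty$, so it has exactly one zero $a_i'$ there. For $R>R'$, the point $t=a_{i+1}/R'$ lies in this interval. The terms of $s(t)$ with $l>i$ are positive, and the one with $l=i+1$ is at least $a_{i+1}^{-1/2}$. Each term with $l\leq i$ is at least $-\sqrt{a_i}/(t-a_i)$. Therefore
\[
\sqrt{a_{i+1}}\;s(t)\geq1-\frac{mR^{-1/2}}{1/R'-1/R},
\]
which is positive for large $R$. Hence $R'a_i'<a_{i+1}$, and $a_{i+1}<a_{i+1}'$ if $i\leq m-2$.
\end{proof}

\begin{Prop}\label{Prop:quadratic}
For every $m\geq1$, there are real symmetric $m\times m$ matrices $P,C,D$ with $0\prec P\prec I$ such that the smallest eigenvalue of
\[
H(u)=u^2P+uC+D
\]
has $\binom{m+1}{2}$ wells which are disjoint intervals.
\end{Prop}

\begin{proof}
We show by induction that there is an $R_m>1$ such that suitable matrices $C,D$ exist for \emph{every} $R_m$-lacunary $P$ of size $m$. Multiplying $H$ by a small positive constant then gives $P\prec I$.

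The case $m=1$ is Lemma \ref{Lem:scale}. For $m\geq2$, choose $R_m>(4m)^4$ so large that Lemma \ref{Lem:compression} applies with $R'=R_{m-1}$. We may assume that $P$ is diagonal. By induction, there are symmetric operators $C',D'$ on $b^\perp$ such that the smallest eigenvalue of $H'(u)=u^2P'+uC'+D'$ has $\binom m2$ disjoint intervals $J$ as wells. Extend $C'$ and $D'$ by zero on $\R b$ and put
\[
H_\eps(u)=u^2P+(\eps^{1/2}-3u)\,bb^T+\eps uC'+\eps^2D' .
\]
As $\eps\to0$, the function $\lmin(H_\eps)$ converges to $\varphi$ uniformly on compact sets. So for small $\eps$, it retains the $m$ wells of Lemma \ref{Lem:scale}.

The other wells lie at scale $\eps$. Write $v=\xi+\eps^{3/4}\eta b$ with $\xi\perp b$ and $\eta\in\C$. Then $|v|^2\to|\xi|^2$ and
\begin{align*}
\eps^{-2}\,v^*H_\eps(\eps u)v&=u^2\,v^*Pv+\xi^*(uC'+D')\xi+(1-3\eps^{1/2}u)|b|^4|\eta|^2\\
&\longrightarrow\ \xi^*H'(u)\xi+|b|^4|\eta|^2 .
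\end{align*}
By Lemma \ref{Lem:limit}, $\eps^{-2}\lmin(H_\eps(\eps u))\to\lmin(H'(u))$ uniformly on compact sets. So for small $\eps$, the intervals $\eps J$ are wells of $\lmin(H_\eps)$. They shrink to the origin, so they are disjoint from the first $m$ wells. This gives $m+\binom m2=\binom{m+1}{2}$ wells, and the leading coefficient of $H_\eps$ is $P$.
\end{proof}

Next we show that a single perturbation of rank one subdivides all of these wells at once.

\begin{Lem}\label{Lem:product}
Let $H$ be as in Proposition \ref{Prop:quadratic}, with wells $J_1,\dots,J_W$. Let $\rho$ be a bounded nonnegative continuous function on $\R^l$. There is a vector $c\in\R^m$ such that, for every $a$ and every well $K$ of $-\rho$, the product $J_a\times K$ is a well of
\[
\Phi(u,y)=\lmin\bigl(H(u)-\rho(y)\,cc^T\bigr).
\]
\end{Lem}

\begin{proof}
Let $u_a$ minimize $\lmin(H)$ on $J_a$, and let $v_a$ be a unit eigenvector for $\lmin(H(u_a))$. Choose $c$ orthogonal to none of the $v_a$, and so short that
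\begin{equation}\label{eq:short}
|c|^2\sup\rho<\min_{\partial J_a}\lmin(H)-\min_{J_a}\lmin(H)\qquad\text{for all }a.
\end{equation}
The function $\mu(t)=\min_{u\in J_a}\lmin(H(u)-t\,cc^T)$ is a minimum of affine functions of $t$, so it is concave. For $t>0$, we have $\mu(t)\leq\mu(0)-t|c^Tv_a|^2<\mu(0)$. Hence $\mu$ is strictly decreasing on $[0,\infty)$, and the minimum of $\Phi$ on $J_a\times K$ is $\mu(\max_K\rho)$.

On $J_a\times\partial K$, we have $\Phi\geq\mu(\max_{\partial K}\rho)>\mu(\max_K\rho)$. On $\partial J_a\times K$, inequality \eqref{eq:short} gives $\Phi>\mu(0)\geq\mu(\max_K\rho)$.
\end{proof}

\section{The Cases $k=1,2$ or Instability and Uncontrollability}\label{sec:plane}

We now transfer these wells to a matrix with leading term $|z|^2I$, where $z=x_1+\ii x_2$. The variable $u$ becomes the radial coordinate in a thin annulus around the unit circle.

Fix $H(u)=u^2P+uC+D$ as in Proposition \ref{Prop:quadratic}, an integer $N\geq0$, and a vector $c\in\R^m$. Put
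\[
\Gamma=(I-P)^{1/2},\qquad z_s=2e^{2\pi\ii s/N}\ \ (1\leq s\leq N),\qquad \rho(\theta)=\sum_{s=1}^N\frac1{|e^{\ii\theta}-z_s|^2}.
\]

\begin{Lem}\label{Lem:annulus}
There are functions $\psi_\eps$ of the form \eqref{eq:psi}, with $k=2$ and $n=2m+N$, such that
\[
\eps^{-2}\,\psi_\eps\bigl((1+\eps u)e^{\ii\theta}\bigr)\longrightarrow\lmin\bigl(H(u)-\rho(\theta)\,cc^T\bigr)
\]
as $\eps\to0$, uniformly for $(u,\theta)$ in compact sets.
\end{Lem}

\begin{proof}
Since $0\prec\Gamma\prec I$, the Hermitian form
\[
G(p,q)=\tfrac12\,p^*(I+\Gamma)p+\tfrac12\,q^*(I-\Gamma)q
\]
on $\C^m\times\C^m$ is positive definite. It satisfies
\begin{equation}\label{eq:G}
G(\alpha+\beta,\alpha-\beta)=|\alpha|^2+|\beta|^2+2\re(\alpha^*\Gamma\beta),
\end{equation}
and it is unchanged when either argument is multiplied by a scalar of modulus one. Give $\C^m\times\C^m\times\C^N$ the norm $\|(p,q,w)\|^2=G(p,q)+|w|^2$, and define
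\begin{align*}
Q_z(p,q,w)={}&G(zp-q,\ \bar zq-p)+\sum_{s=1}^N|z-z_s|^2|w_s|^2\\
&+\eps\Bigl(\re(\bar z\,p^*Cq)-\tfrac12\,p^*Cp-\tfrac12\,q^*Cq\Bigr)\\
&+\eps^2\,p^*Dp+2\eps\re\sum_{s=1}^N\bar w_s\,c^Tp .
\end{align*}
The difference $Q_z-|z|^2\|\cdot\|^2$ is affine in $(x_1,x_2)$. So $\psi_\eps(z)=\min Q_z/\|\cdot\|^2$ is of the form \eqref{eq:psi}.

Let $z=re^{\ii\theta}$ with $r=1+\eps u$, and substitute
\[
p=\xi+\eps\eta,\qquad q=e^{\ii\theta}(\xi-\eps\eta),\qquad w=\eps\zeta .
\]
By \eqref{eq:G}, $\|(p,q,w)\|^2\to|\xi|^2$. With $\alpha=\eps u\xi$ and $\beta=\eps(r+1)\eta$, we have $zp-q=e^{\ii\theta}(\alpha+\beta)$ and $\bar zq-p=\alpha-\beta$. The bracket in the second line of $Q_z$ equals $\eps u\,\xi^*C\xi-\eps^2(r+1)\,\eta^*C\eta$. Therefore $\eps^{-2}Q_z$ converges to
\begin{align*}
&u^2|\xi|^2+\xi^*(uC+D)\xi+\Bigl(4|\eta|^2+4u\re(\xi^*\Gamma\eta)\Bigr)\\
&\qquad+\sum_{s=1}^N\Bigl(|e^{\ii\theta}-z_s|^2|\zeta_s|^2+2\re(\bar\zeta_s\,c^T\xi)\Bigr).
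\end{align*}
This form is positive definite on $\xi=0$. The minimum of the first bracket over $\eta$ is $-u^2|\Gamma\xi|^2$. The minimum of the sum over $\zeta$ is $-\rho(\theta)|c^T\xi|^2$. Since $I-\Gamma^2=P$, the Schur complement is $H(u)-\rho(\theta)cc^T$. Now apply Lemma \ref{Lem:limit}.
\end{proof}

\begin{Thm}\label{Thm:one}
Let $m=\lfloor n/2\rfloor$. The maximal number of strict local minimizers of $\sigma_A$, over all stable $n\times n$ matrices, is $M_1(n)$, and
\[
m(m+1)\leq M_1(n)\leq\frac{n^2+1}{2}.
\]
\end{Thm}

\begin{proof}
By Propositions \ref{Prop:dictionary} and \ref{Prop:upper}, it suffices to find a function \eqref{eq:psi} with $k=1$, size $2m$, and $m(m+1)$ wells, where we may assume $m\geq1$. Apply Lemma \ref{Lem:annulus} with $N=0$ and restrict $\psi_\eps$ to the real axis. Take $\theta=0$ and $\theta=\pi$. For small $\eps$, each of the $\binom{m+1}{2}$ wells $J_a$ of $\lmin(H)$ gives the two wells $\pm(1+\eps J_a)$, and all of these are disjoint.
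\end{proof}

\begin{Thm}\label{Thm:two}
Let $m=\lfloor n/3\rfloor$. The maximal number of strict local minimizers of $\sigma_{A,B}$, over all pairs with $n$ states, is $M_2(n)$, and
\[
\frac{m^2(m+1)}{2}\leq M_2(n)\leq\frac{n^3+1}{2}.
\]
\end{Thm}

\begin{proof}
Again, only the lower bound remains to be shown, and it is trivial for $m\leq1$. Let $m\geq2$ and $N=m$. The Fourier series of the Poisson kernel gives
\[
\rho(\theta)=\sum_{s=1}^N\frac1{5-4\cos(\theta-2\pi s/N)}=\frac N3\sum_{l\in N\mathbb Z}2^{-|l|}e^{\ii l\theta}.
\]
So $\rho$ is nonconstant and has period $2\pi/N$. Starting at a global minimizer of $\rho$, divide an interval of length $2\pi$ into $N$ closed intervals $K_1,\dots,K_N$ of equal length. Each $K_s$ is a well of $-\rho$.

Choose $c$ by Lemma \ref{Lem:product}. Then every rectangle $J_a\times K_s$ is a well of the limit function in Lemma \ref{Lem:annulus}. For small $\eps$, the images of these rectangles under $(u,\theta)\mapsto(1+\eps u)e^{\ii\theta}$ are wells of $\psi_\eps$ with disjoint interiors. Hence $M_2(3m)\geq m\binom{m+1}{2}$.
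\end{proof}

\begin{Rem}\label{Rem:real}
The same orders of growth hold for real systems. Given $(A,B)$ and $t\in\R$, consider the pair
\[
\bigl((A+\ii tI)\oplus(\bar A-\ii tI),\ B\oplus\bar B\bigr).
\]
It is unitarily equivalent to a real pair with $2n$ states. For $z$ in a fixed compact set and $t$ large, its smallest singular value at $z+\ii t$ comes from the first block and equals $\sigma_{A,B}(z)$. So all strict local minimizers survive. The same argument applies to $\sigma_A$, and it preserves stability.
\end{Rem}

\section{More Variables and Spectrahedra}\label{sec:general}

For general $k$, we normalize the leading term by a simpler device, which loses a larger constant factor.

\begin{Lem}\label{Lem:monic}
Let $T(t)$ be a Hermitian matrix polynomial of size $l$ and degree at most $2$ in $t\in\R^k$. If $\lmin(T)$ has $W$ wells, then $M_k((k+1)l)\geq W$.
\end{Lem}

\begin{proof}
Write $T=T_0+T_1+T_2$ with $T_i$ homogeneous of degree $i$. Then $\xi^*T_2(t)\xi=(t\otimes\xi)^*L(t\otimes\xi)$ for a Hermitian matrix $L$ of size $kl$. After multiplying $T$ by a small positive constant, we may assume $L\prec I$. Put $E=(I-L)^{1/2}$. On $\C^l\times\C^{kl}$ with the standard norm, define
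\[
Q_x(\xi,w)=|x|^2(|\xi|^2+|w|^2)+|w|^2+2\re\bigl(w^*E(x\otimes\xi)\bigr)+\xi^*\bigl(\eps T_1(x)+\eps^2T_0\bigr)\xi .
\]
Its smallest eigenvalue $\psi_\eps(x)$ is of the form \eqref{eq:psi}. With $x=\eps t$ and $w=\eps\eta$, the form $\eps^{-2}Q_x$ converges to
\[
|\eta+E(t\otimes\xi)|^2+\xi^*T(t)\xi .
\]
By Lemma \ref{Lem:limit}, $\eps^{-2}\psi_\eps(\eps t)\to\lmin(T(t))$ uniformly on compact sets. So $\psi_\eps$ has $W$ wells for small $\eps$.
\end{proof}

\begin{Thm}\label{Thm:general}
For all $k,n\geq1$,
\[
\frac12\left\lfloor\frac{n}{k(k+1)}\right\rfloor^{k+1}\leq M_k(n)\leq\frac{n^{k+1}+1}{2}.
\]
\end{Thm}

\begin{proof}
The upper bound is in Proposition \ref{Prop:upper}, and the case $k=1$ follows from Theorem \ref{Thm:one}. Let $k\geq2$ and $m=\lfloor n/(k(k+1))\rfloor$, where we may assume $m\geq1$. For $y\in\R^{k-1}$, put
\[
d_{is}(y)=1+4m(y_i-s)^2,\qquad \rho(y)=\sum_{i=1}^{k-1}\sum_{s=1}^m\frac1{d_{is}(y)}.
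\]
The inner sum is at least $1$ if $y_i\in\{1,\dots,m\}$, and it is less than $1$ if $y_i\in\frac12+\mathbb Z$. So the $m^{k-1}$ unit cubes centered at the points of $\{1,\dots,m\}^{k-1}$ are wells of $-\rho$. With $H$ and $c$ as in Lemma \ref{Lem:product}, the function $\Phi$ has $\binom{m+1}{2}m^{k-1}\geq m^{k+1}/2$ wells.

Consider the Hermitian form
\[
\xi^*H(u)\xi+\sum_{i,s}\Bigl(\eps^{-2}d_{is}(y)|w_{is}|^2+2\eps^{-1}\re(\bar w_{is}\,c^T\xi)\Bigr)
\]
on $\C^m\times\C^{(k-1)m}$. Its matrix $T_\eps(u,y)$ has size $km$ and degree $2$. Substituting $w=\eps\eta$ and applying Lemma \ref{Lem:limit}, we see that $\lmin(T_\eps)\to\Phi$ uniformly on compact sets. Fix a small $\eps$ and apply Lemma \ref{Lem:monic} to $T_\eps$. This gives $M_k(k(k+1)m)\geq m^{k+1}/2$.
\end{proof}

For a polyhedron with $n$ facets, the distance from an interior point to the boundary has at most $n$ local minimizers. Spectrahedra behave very differently. For them, the number of local minimizers reaches the order of the Euclidean distance degree of a general hypersurface of degree $n$, which counts all complex critical points \cite{DHOST}.

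\begin{Cor}\label{Cor:spectrahedra}
Let $d\geq2$. Let $S_d(n)$ be the maximal number of strict local minimizers of $|x|$ on the boundary of a spectrahedron $\{x\in\R^d\colon I+\sum_ix_iA_i\succeq0\}$ with Hermitian $n\times n$ matrices $A_i$. Then
\[
M_{d-1}(n)\leq S_d(n)\leq2n^d .
\]
In particular, $S_d(n)$ has order $n^d$ for fixed $d$.
\end{Cor}

\begin{proof}
For a unit vector $e$, put $\lambda(e)=\lmin(\sum_ie_iA_i)$. The boundary consists of the points $-e/\lambda(e)$ with $\lambda(e)<0$. So we have to count the strict local minimizers of $\lambda$ on the sphere at which $\lambda$ is negative.

The map $(e,v)\mapsto(e_ivv^*)_i$ embeds $S^{d-1}\times\CP^{n-1}$. Hence a small perturbation of the $A_i$, which preserves wells, makes $\sum_ie_i\,v^*A_iv$ a Morse function. As in the proof of Proposition \ref{Prop:upper}, the function $\lambda$ then has finitely many local minimizers, all of them nondegenerate and with a simple smallest eigenvalue. After a rotation, $e_1\neq0$ at each of them. With $F=\det(tI+\sum_ie_iA_i)$, they give isolated complex solutions $(e,-\lambda(e))$ of
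\[
\sum_{i=1}^de_i^2=1,\qquad F=0,\qquad e_1\frac{\partial F}{\partial e_i}-e_i\frac{\partial F}{\partial e_1}=0\quad(i=2,\dots,d).
\]
B\'ezout's theorem gives the upper bound.

For the lower bound, let $k=d-1$ and let $\psi$ be a function \eqref{eq:psi} with $M_k(n)$ wells. Use the $d$ matrices $\eps^{-1}A_1,\dots,\eps^{-1}A_k$ and $A_0-2\eps^{-2}I$. At the point $e=(\eps x,\sqrt{1-\eps^2|x|^2})$, we have
\[
\lambda(e)=-2\eps^{-2}+\psi(x)+O(\eps^2),
\]
uniformly for $x$ in compact sets. So for small $\eps$, the function $\lambda$ has $M_k(n)$ wells on which it is negative. After the perturbation described above, each of them contains a strict local minimizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLO} J.~V. Burke, A.~S. Lewis and M.~L. Overton, \emph{Pseudospectral components and the distance to uncontrollability}, SIAM J. Matrix Anal. Appl. 26 (2004), 350--361.

\bibitem{Byers88} R. Byers, \emph{A bisection method for measuring the distance of a stable matrix to the unstable matrices}, SIAM J. Sci. Statist. Comput. 9 (1988), 875--881.

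\bibitem{Byers90} R. Byers, \emph{Detecting nearly uncontrollable pairs}, in: Proceedings of the International Symposium MTNS-89, vol.~III, Birkh\"auser, 1990, 447--457.

\bibitem{Demmel} J.~W. Demmel, \emph{A counterexample for two conjectures about stability}, IEEE Trans. Automat. Control 32 (1987), 340--342.

\bibitem{DHOST} J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels and R.~R. Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016), 99--149.

\bibitem{Eising} R. Eising, \emph{Between controllable and uncontrollable}, Systems Control Lett. 4 (1984), 263--264.

\bibitem{ElsnerHe} L. Elsner and C. He, \emph{An algorithm for computing the distance to uncontrollability}, Systems Control Lett. 17 (1991), 453--464.

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.

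\bibitem{Gu} M. Gu, \emph{New methods for estimating the distance to uncontrollability}, SIAM J. Matrix Anal. Appl. 21 (2000), 989--1003.

\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Paige} C.~C. Paige, \emph{Properties of numerical algorithms related to computing controllability}, IEEE Trans. Automat. Control 26 (1981), 130--138.

\bibitem{Shustin} E. Shustin, \emph{Critical points of real polynomials, subdivisions of Newton polyhedra and topology of real algebraic hypersurfaces}, Amer. Math. Soc. Transl. Ser.~2, 173 (1996), 203--223.

\bibitem{VanLoan} C. Van Loan, \emph{How near is a stable matrix to an unstable matrix?}, Contemp. Math. 47 (1985), 465--478.

\bibitem{Viro} O. Viro, \emph{Patchworking real algebraic varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
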